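\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\xn}{|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large global solutions of chemotaxis model]{Global solutions above arbitrary data\\ in classical Keller--Segel model of chemotaxis}
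\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the parabolic-elliptic Keller--Segel system in $\R^d$ with $d$ large, every bounded function with compact support lies below a smooth, compactly supported initial datum whose solution is global-in-time and decays like the heat kernel. Thus, in contrast with the radial case, neither the critical Morrey norm nor any other monotone quantity gives a criterion for blowup.
\end{abstract}

\maketitle

\section{Parabolic-elliptic Keller--Segel model}

\subsection*{Statement of the problem.}
This paper concerns nonnegative solutions of
\begin{align}
u_t-\Delta u+\n\cdot(u\n v)&=0, && X\in\R^d,\ t>0,\label{equ}\\
\Delta v+u&=0, && X\in\R^d,\ t>0,\label{eqv}\\
u(X,0)&=u_0(X), && X\in\R^d,\label{ini}
\end{align}
where $v=E_d*u$ is the Newtonian potential. The system describes diffusing cells attracted by a chemical which they emit, as well as self-gravitating Brownian particles. It conserves mass and is invariant under the scaling $u\mapsto\lambda^2u(\lambda X,\lambda^2t)$. A smooth, compactly supported datum generates a unique classical solution, which is either global or becomes unbounded in finite time.

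\subsection*{The $8\pi$-problem in the two-dimensional case}
In the plane such a solution is global when its mass is below $8\pi$ and blows up when its mass is above $8\pi$, see \cite{BDP,BCKZ}. So adding cells never prevents blowup. The steady states $8\eps/(\eps+|y|^2)^2$ have mass $8\pi$, and each smaller mass is carried by a selfsimilar solution \cite{BKLN,CD}.

\subsection*{Parabolic-elliptic model in higher dimensions}
For $d\ge3$ the natural substitute for mass is the critical Morrey norm
$$
\|u_0\|_{M^{d/2}}=\sup_{R>0,\,X\in\R^d}R^{2-d}\int_{B_R(X)}|u_0|.
$$
Data which are small in this norm give global solutions \cite{B-SM,Lem}. For nonnegative \emph{radial} data there is a dichotomy. Biler, Karch and Pilarczyk \cite{BKP} proved global existence when $\sup_RR^{2-d}\int_{B_R}u_0<2|\mathbb S^{d-1}|$. On the other hand, by \cite{BKZ,BZ}, there is a constant $C_d$ such that
\begin{equation}\label{radial}
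u_0\ge0\ \text{ radial},\quad \sup_{R>0}R^{2-d}\int_{B_R}u_0>C_d\quad\Longrightarrow\quad\text{finite time blowup}.
\end{equation}
Optimal radial conditions in terms of steady states are given in \cite{Nai}.

Without symmetry, the known criteria for blowup \cite{B-CM,BK,CCE} use moments of the whole datum. They force the Morrey norm to be large, but require much more. Nonradial singularities, including ones along rings of line density $8\pi$, have been constructed in \cite{HNS,BDPM,CNNZ}.

\subsection*{Brief summary of results in this work.}
It is asked in \cite{BKP} whether some quantity $\ell$ and constants $0<c(d)\le C(d)<\infty$ exist such that $\ell(u_0)<c(d)$ gives global existence and $\ell(u_0)>C(d)$ gives blowup. The radial theory points to the Morrey norm. We show that in high dimensions the answer is negative for this norm, for every monotone quantity, and for every continuous rotation invariant norm. The reason is that any datum can be saved from blowup by adding more cells (Theorem \ref{main}).

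Several tools are borrowed. Combining approximate solutions of high order with a linear estimate that loses a fixed power of the small parameter is standard for concentration along submanifolds, see e.g.\ \cite{MM}. Solvability by a weighted commutator estimate for the adjoint operator goes back to H\"ormander \cite{Hor}. The symmetry of the linearized Keller--Segel operator is used as in \cite{CD,RS}. Planar models with a point mass are studied in \cite{Vel,TW}.

\subsection*{Notation.}
We write $d=n+2$, $X=(x,y)\in\R^n\times\R^2$, $\rho=|y|$, $\s=\rho^2$ and $\jx=(1+|x|^2)^{1/2}$. All scalar functions are radial in $y$. In Sections \ref{cloud}--\ref{exact} they are also radial in $x$, and vector fields have the corresponding symmetry. We put $\K f=E_d*f$. If $f$ does not depend on $x$, we use only $\n\K f=\n E_d*f$, which is the planar Newtonian field of $f$. The function $\vartheta$ is smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

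The letter $N$ denotes \emph{absolute} constants, independent in particular of $n$. Constants $C,c$ may depend on $n$ and on the function $w$ of Section \ref{cloud}, but never on the small parameter $\eps$.

\section{Statement of the results}

\begin{theorem}[Global solutions above arbitrary data]\label{main}
There exists $d_0$ such that the following holds for all $d\ge d_0$. For every bounded function $f$ on $\R^d$ with compact support there is a nonnegative $u_0\in C_c^\infty(\R^d)$ with $u_0\ge f$ such that the solution of \eqref{equ}--\eqref{ini} is global-in-time and satisfies
$$
\|u(t)\|_\infty\le C(1+t)^{-d/2}\qquad\text{for all}\quad t\ge0 .
$$
\end{theorem}

The proof has five parts. In Section \ref{cloud} we construct a large cloud of cells which is absorbed by the plane $\{y=0\}$. In Section \ref{approx} we replace this plane by a thin filament of density almost $8\pi$, and obtain an approximate solution. Section \ref{linear} provides a right inverse of the linearized operator, and Section \ref{exact} an exact solution of infinite mass. This solution is truncated in Section \ref{trunc}, where the theorem and its corollaries are proved.

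\begin{corollary}[No monotone criterion]\label{mono}
Let $d\ge d_0$. Let $\ell$ be a functional on nonnegative functions in $C_c^\infty(\R^d)$ such that $\ell(f)\le\ell(g)$ whenever $f\le g$. If $\ell(u_0)>C$ implies blowup, then no datum satisfies $\ell(u_0)>C$. In particular, data of global solutions can have arbitrarily large Morrey norm, and \eqref{radial} fails without symmetry for every value of $C_d$.
\end{corollary}

\begin{corollary}[No critical norm]\label{norm}
Let $d\ge d_0$, and let $\ell$ be a continuous, rotation invariant norm on $C_c^\infty(\R^d)$. If nonnegative data with $\ell(u_0)<c$ give global solutions for some $c>0$, then $\ell$ is unbounded on the nonnegative data which give global solutions.
\end{corollary}

\begin{remark}[The mechanism]
The following formal picture explains the construction. Near $\{y=0\}$ the solution is close to $8\lambda/(\lambda+|y|^2)^2$ with a small $\lambda=\eps e^{a(x,t)}$. This filament attracts a surrounding cloud $w$ and absorbs it at the rate $8\pi w|_{y=0}$. In the plane the extra mass would cause blowup. Here the filament can flow along itself, with velocity $-\n_xh$, where $h=a-\K w|_{y=0}$. Its density stays equal to $8\pi$ provided
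$$
-\Delta_xh=w|_{y=0}.
$$
For $n\ge3$ this equation has a bounded solution, however large $w$ is. The filament then carries the whole cloud away, at the cost of a bounded change in the logarithm of its thickness.
\end{remark}

\begin{remark}[Instability]
Short waves along the filament grow at a rate of order $1/\eps$. For this reason the datum is not explicit, but is selected by duality. Condition \eqref{open} below expresses that a wave may pass from the unstable to the stable range, but never back.
\end{remark}

\begin{remark}[The dimension]
We have not computed $d_0$, and the proof gives a very large value. The formal picture needs only $d\ge5$, but we prove nothing in low dimensions. In particular, the question of \cite{BKP} remains open for $d=3$.
\end{remark}

\section{An absorbed cloud}\label{cloud}

We write solutions as $(1+t)^{-1}u(X/\sqrt{1+t},s)$ with $s=\log(1+t)$. Unless we refer to the original variables, we use these selfsimilar ones. The system becomes
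\begin{equation}\label{F}
\F(u)\equiv Du-\Delta u-\tfrac12\n_y\cdot(yu)+\n\cdot(u\n\K u)=0,\qquad D=\partial_s-\tfrac12x\cdot\n_x .
\end{equation}
Note that $D=(1+t)\partial_t$ at fixed original $x$, and that $D\n_x=\n_xD+\frac12\n_x$. The linearization $P_u$ is defined by $\F(u+g)=\F(u)+P_ug+\n\cdot(g\n\K g)$.

If $|f|\le e^{-\alpha\s}$ with $\alpha>0$, then $|\n\K f|\le C$, and points at distance at least $R$ contribute at most $C/R$. Taking $R=\delta^{-1/2}$ we see that
\begin{equation}\label{slow}
|\n_xf|\le\delta e^{-\alpha\s}\quad\Longrightarrow\quad|\n\K f(x,y)-\n\K[f(x,\cdot)](y)|\le C\delta^{1/2}.
\end{equation}
After the Fourier transform in $x$, the operator $\K$ is the convolution in $y$ with $(2\pi)^{-1}\mathsf K_0(|k|\rho)$, where $\mathsf K_0$ is the modified Bessel function. The kernel of $\n\K$ is bounded by $C/\rho$, and $|(r\partial_r)^j\mathsf K_0(r)|\le Cr^{-\delta}$ for all $\delta>0$. Commutators with $D$ have kernels of the same type.

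For $|m|<n/2<l$ let $H_m=\dot H^m(\R^n)\cap\dot H^l(\R^n)$. We recall the product estimate, see \cite[Ch.~2]{BCD},
\begin{equation}\label{prod}
\|fg\|_{H_m}\le C\|f\|_{H_{m'}}\|g\|_{H_m},\qquad |m|,|m'|<n/2 .
\end{equation}

A filament of density $8\pi$ on $\{y=0\}$ creates the field $-4y/\rho^2$. The \emph{cloud equation} is therefore $\F(w)=8w_\s$, that is,
\begin{equation}\label{w}
Dw-\Delta_xw-\Delta_6w-\tfrac\rho2w_\rho-w+\n w\cdot\n\K w-w^2=0 .
\end{equation}
Here $\Delta_6=\partial_\rho^2+5\rho^{-1}\partial_\rho$ is the radial Laplacian in $\R^6$. We set $P^c_w=P_w-8\partial_\s$.

Let $E$ be one of the spaces $L^\infty(\R^n)$, $\jx^{-n-1}L^\infty(\R^n)$, $H_m$, and let $\gamma_E$ be $2$, $2+\frac n2$, $2+\frac n4-\frac m2$, respectively. For $0<\alpha<\frac14$ put $\|f\|=\sup_ye^{\alpha\s}\|f(\cdot,y)\|_E$.

\begin{lemma}\label{lin}
Suppose $\|w\|+\|\n w\|\le Ce^{-s}$, and let $\gamma<\gamma_E$. The solution of $P^c_wg=f$ satisfies
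$$
\sup_{s\ge0}e^{\gamma s}(\|g\|+\|\n g\|)\le C\Big(\|g(0)\|+\|\n g(0)\|+\sup_{s\ge0}e^{\gamma s}\|f\|\Big).
$$
\end{lemma}

\begin{proof}
For $w=0$ this is the heat equation in $\R^n\times\R^6$ in selfsimilar variables. By the explicit formula, its semigroup has norm at most $Ce^{-\gamma_Es}$, and the gradient of the semigroup has norm at most $C(1+s^{-1/2})e^{-\gamma_Es}$. Moreover, $E$ is an algebra and $\sup_y\|\n\K g\|_E\le C\|g\|$. So the terms containing $w$ have norm at most $Ce^{-s}(\|g\|+\|\n g\|)$. The Duhamel formula and the singular Gronwall lemma give the result.
\end{proof}

Differentiating the equation gives, by induction, the same estimate for $\n_x^iD^jg$ in terms of derivatives of $w$, $f$ and the datum. Derivatives in $\s$ then follow from the equation itself. For $\s\le1$ one uses the identities
\begin{equation}\label{ode}
g_\s=\frac14\int_0^1\tau^2(\Delta_6g)(\tau\s)\,{\rm d}\tau,\qquad g_\s=\frac14\int_0^1(\Delta_yg)(\tau\s)\,{\rm d}\tau,
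\end{equation}
the second one for potentials.

With a cloud $w$ we associate the functions of $(x,s)$
\begin{equation}\label{ha}
h=(-\Delta_x)^{-1}w|_{y=0},\qquad a=h+\K w|_{y=0}.
\end{equation}
We also fix the time $s_*=11$, at which our final solution will start.

\begin{proposition}\label{cl}
For each $M>0$ equation \eqref{w} has a positive solution on $s\ge0$ with the following properties.
\begin{itemize}
\item[(i)] For all $i,j,k$ and $\alpha<\frac14$ we have $|\n_x^iD^j\partial_\s^kw|\le Ce^{-ns/2}\jx^{-n-1}e^{-\alpha\s}$.
\item[(ii)] At $s=s_*$ we have $w\ge MR^{-2}$ on some ball $B_R$, and $w\ge c_\alpha\jx^{-n-1}e^{-\alpha\s}$ for each $\alpha>\frac14$.
\item[(iii)] Everywhere,
\begin{equation}\label{open}
\Gamma\equiv Da-|\n a||\n h|-2|\n^2h|\ge-\tfrac12 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Our data will satisfy the bounds in (i) and lie above $c\jx^{-n-1}e^{-\s/4}$. Suppose that the solution is global, with $\|w\|+\|\n w\|\le Ce^{-s}$ for $E=L^\infty$. Regard \eqref{w} as a linear equation with drift $\n\K w$ and potential $w$. The proof of Lemma \ref{lin} with $E=\jx^{-n-1}L^\infty$ bounds $w$ and $\n w$, and the remarks after it give (i). The second bound in (ii) follows by comparison with $ce^{-Cs}\jx^{-n-1}e^{-\alpha\s}$.

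\emph{Step 2: a large cloud.} Let $Y(y,t)$ be a solution independent of $x$, in the original variables, with a smooth, nonnegative, radially nonincreasing datum $Y_0\le Ce^{-\s/4}$. The maximum principle for $Y_\s$ shows that $Y$ stays nonincreasing. Integration over $\R^2$ gives
$$
\frac{\rm d}{{\rm d}t}\int Y\dy=-8\pi Y(0,t)=-8\pi\|Y(t)\|_\infty .
$$
Since $\n Y\cdot\n\K Y\ge0$, we also have $Y_t\le\Delta_6Y+\|Y\|_\infty Y$. Hence $Y$ is global and
$$
Y(t)\le\exp\Big(\frac1{8\pi}\int Y_0\dy\Big)e^{t\Delta_6}Y_0 .
$$
In selfsimilar variables it decays like $e^{-2s}$.

Take $Y_0=R^{-2}(2M\vartheta(\rho/R)+e^{-\s/4})$. By scaling, for large $R$ we have $Y\ge\frac32MR^{-2}$ for $\rho\le R$ and $t\le e^{s_*}$. Let $w^{(1)}$ have the datum $\langle x/L\rangle^{-n-1}Y_0$. Consider the planar solutions with these data, treating $x$ as a parameter. By \eqref{slow} they solve \eqref{w} on each bounded time interval up to an error which tends to $0$ as $L\to\infty$, in the norm with $E=L^\infty$. Hence for large $L$ the solution $w^{(1)}$ stays close to them until it is small. After that it is global and decays, by Lemma \ref{lin} with $w=0$ and a contraction argument. Thus $w^{(1)}$ satisfies (i) and (ii), the latter with a margin.

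\emph{Step 3: condition \eqref{open}.} The quantity $\Gamma^{(1)}$ of $w^{(1)}$ tends to $0$ as $|x|+s\to\infty$. So, in the original variables, $\Gamma^{(1)}\ge-\Lambda$ everywhere and $\Gamma^{(1)}\ge-\frac18$ outside $\{t\le T,\ |x|\le T\}$, for some $\Lambda,T\ge1$. Put
$$
\theta(y)=\Lambda'(1-e^{-\s})\,\vartheta\big(\log(1+\s)/\Lambda''\big),\qquad \zeta(t)=(e^{t\Delta_6}\theta)(0).
$$
As $\Lambda''\to\infty$ we have $\zeta'(t)\to12\Lambda'(1+4t)^{-4}$ uniformly on $[0,T]$. Also, $t\zeta'(t)=(e^{t\Delta_6}\s\theta_\s)(0)\ge-C\Lambda'/\Lambda''$ for all $t$. Choosing $\Lambda'$ and then $\Lambda''$ large, we get
\begin{equation}\label{zeta}
(1+t)\zeta'\ge2\Lambda\ \text{ on }[0,T],\qquad (1+t)\zeta'\ge-\tfrac18\ \text{ on }[0,\infty).
\end{equation}

Let $\varphi\in C_c^\infty(\R^n)$ be nonnegative and radially nonincreasing, normalized so that $H(\cdot,\tau)=e^{\tau\Delta}(-\Delta)^{-1}\varphi$ satisfies $0\le H\le H(0,0)=1$. Add $L^{-2}\varphi(x/L)\theta(y)$ to the datum of $w^{(1)}$, with a new parameter $L\to\infty$. Let $w^{(2)}$ solve $P^c_0w^{(2)}=0$ with this added datum. Its norm is $O(Le^{-s})$ for $E=H_{n/2-3}$ and $O(L^{-3/2}e^{-s})$ for $E=H_{n/2-1/2}$, and the same holds for its derivatives.

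By \eqref{prod}, Lemma \ref{lin} and a contraction argument, the new solution is global and $w=w^{(1)}+w^{(2)}+g$. Here $g$ and its derivatives are $O(L^{-1/2}e^{-s})$ for $E=H_{n/2-3}$. Since $\Delta_x^{-1}$ maps this space into bounded functions, $g$ contributes $o(1)$ to $\Gamma$. So does $\K w^{(2)}$. The contribution of $w^{(2)}$ to $h$ is $\zeta(t)H(x/L,t/L^2)$, where $\zeta=O((1+t)^{-3})$. Therefore, uniformly,
$$
\Gamma=\Gamma^{(1)}+(1+t)\zeta'(t)H(x/L,t/L^2)+o(1).
$$
Now \eqref{zeta} gives \eqref{open} for large $L$. Properties (i) and (ii) persist by Step 1.
\end{proof}

\section{Approximate solutions}\label{approx}

From now on $n$ is large, $w$ is fixed, and $\eps\to0$.

For $A\ge0$ let $\Phi_A=Ae^{v_A-\s/4}$, where $v_A(y)$ is the radial solution of $-\Delta_yv_A=\Phi_A$ with $v_A(0)=0$. These are the planar selfsimilar profiles, and $\F(\Phi_A)=0$. Put
$$
\Phi=\Phi_{8/\eps},\qquad p=\s+\eps,\qquad \phi=v_{8/\eps}+2\log(p/\eps),\qquad G=e^{\phi-\s/4}.
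$$
Then $\Phi=8\eps p^{-2}G$ and $4(\s\phi_\s)_\s=8\eps p^{-2}(1-G)$. As long as $0\le\phi\le\s/4$ we have $0\le1-G\le\min\{\s/4,1\}$, and integration gives
\begin{equation}\label{phi}
0\le\phi_\s\le\min\{1/8,\ C\eps|\log\eps|/p\}.
\end{equation}
By continuity this holds for all $\s$. In particular, $G$ decreases, and $e^{-\s/4}\le G\le C(1+\s)e^{-\s/4}$.

The filament of variable thickness is $\mu=UG$, where
$$
\lambda=\eps e^a,\qquad U=\frac{8\lambda}{(\lambda+\s)^2},\qquad V=-2\log(\lambda+\s),\qquad Z=\frac{\s-\lambda}{\s+\lambda}.
$$
We have $-\Delta_yV=U$, $\lambda\partial_\lambda U=ZU$, $\Delta_yZ+UZ=0$, $\int U\dy=8\pi$ and $\int ZU\dy=0$.

For $-n/2\le\beta\le n/10$ let $\B_\beta$ consist of the functions $c(x,s)$ such that
$$
\sup_se^{ns/6}\|D^jc(s)\|_{\dot H^m}<\infty\qquad\text{for all }j\ge0,\ m>\beta .
$$
These spaces increase with $\beta$. They are algebras, stable under $D$, $\n_x$, and composition with smooth functions vanishing at $0$. The operator $\Delta_x^{-1}$ raises $\beta$ by $2$. By Proposition \ref{cl}, $w(\cdot,y)\in\B_{-n/2}$ and $h,a\in\B_{2-n/2}$.

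Let $f$ be an $\eps$-dependent function of $\s$ with values in $\B_\beta$, and let $\varpi$ be a monomial in $\eps$ and $p$. We write $f\in T(\varpi)$ if every seminorm of $(p\partial_\s)^kf$ is bounded by $C\eps^{-\delta}e^{\delta\s}\varpi$, for all $k\ge0$ and $\delta>0$. We put $S(\varpi)=e^{-\s/4}T(\varpi)$. For functions of $(x,s)$ alone, $O(\eps^j)$ means $T(\eps^j)$.

The same notation is used for coefficients with values in $\R\oplus\B_\beta$, which will always multiply a $\B_\beta$-valued factor. Thus
$$
\phi\in T(\eps),\quad G,G_\s\in S(1),\quad G-1\in T(p),\quad \mu\in S(\eps p^{-2}),\quad 1-Z\in T(\eps/p).
$$
Note that $\Delta_y$ and $\n_yf\cdot\n_yg=4\s f_\s g_\s$ cost a factor $p^{-1}$, while $\n_y\cdot(yf)$ costs nothing. Finally, put
$$
\I f=-\frac14\int_0^\s\log(\s/\s')f(\s')\,{\rm d}\s',\qquad\text{so that}\quad-\Delta_y\I f=f .
$$

\begin{lemma}\label{pot}
\begin{itemize}
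\item[(a)] If $f\in T(p^{j-1})$ with $j=0,1$, then $\I f\in T(p^j)$.
\item[(b)] If $f\in S(p^{-1})$, then $\K f\in T(1)$ and $(\K f-\I f)_\s\in T(1)$. For $\rho\ge1$ all derivatives of $\K f$ of positive order are bounded in $\B_\beta$ by $C\eps^{-\delta}/\rho$.
\item[(c)] If $\zeta\in T(\eps/p)$ and $f=-\Delta_y\zeta$, then $\K(Gf)-\zeta\in T(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{ode}. In (b), the bounds on the Bessel kernel estimate $\K f$ and, for $\rho\ge1$, its gradient. The remaining bounds follow from $\K f=\K f|_{y=0}+\I(f+\Delta_x\K f)$ and (a). For (c), observe that $-\Delta(G\zeta)-Gf\in S(\eps/p)$ and $(G-1)\zeta\in T(\eps)$, and apply (b).
\end{proof}

Call $u$ \emph{admissible} if $u=\mu+w+u'$ with $u'\in S(\eps/p)$. We apply (c) with $\zeta=V+2\log p$ and find that
\begin{equation}\label{v}
\n\K u=\n(V+\phi+\tilde v),\qquad \tilde v=\K w+v',\qquad v'\in T(\eps).
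\end{equation}
Put $w_1=w+u'\in S(1)$ and $B=\n(\tilde v-a)=(B_x,B_y)$. By \eqref{ha},
\begin{equation}\label{B}
B_y=2\tilde v_\s y,\qquad \tilde v_\s\in T(1),\qquad B_x+\n h\in T(p).
\end{equation}
Since $\n\log\mu=\n(a+V+\phi-\s/4)$, we can write
\begin{equation}\label{L}
\begin{gathered}
\F(u)=\mathcal Lu,\qquad P_ug=\mathcal Lg+\n\cdot(u\n\K g),\\
\mathcal Lg=Dg-\n\cdot\big(\mu\n(g/\mu)-gB\big).
\end{gathered}
\end{equation}

\begin{proposition}\label{app}
Let $J=\lfloor3n/10\rfloor$. There is an admissible $\bar u$, defined for $s\ge1$, such that $\F(\bar u)\in\eps^JS(p^{-2})$. All the classes are taken with $\beta=n/10$.
\end{proposition}

\begin{proof}
Consider the following properties of $R=\F(u)$ for an admissible $u$:
\begin{itemize}
\item[$({\rm A}_j)$] $R\in\eps^jS(p^{-2})$;
\item[$({\rm B}_j)$] $R\in\eps^jS(p^{-2})$ and $\int R\dy=O(\eps^j)$;
\item[$({\rm C}_j)$] $R\in\eps^jS(p^{-1})$.
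\end{itemize}
We improve $u$ by adding corrections $g\in\eps^iS(p^{-1})$ with $i\ge1$, which preserve admissibility. For such $g$ the quadratic term $\n\cdot(g\n\K g)$ is in $\eps^{2i}S(p^{-2})$, and its integral in $y$ is $O(\eps^{2i})$. It is therefore harmless in each step below. We also use that, for $g\in S(1)$,
\begin{equation}\label{star}
\begin{split}
8g_\s+\n\cdot(g\n(V+\phi+v'))={}&\frac{8\lambda g_\s}{\lambda+\s}-Ug+\n_x\cdot(g\n_xV)\\
&+\n\cdot(g\n(\phi+v'))\in S(\eps p^{-2}).
\end{split}
\end{equation}

\emph{The function $\mu+w$ satisfies $({\rm B}_1)$.} By \eqref{B}, $\mathcal L\mu=D\mu+\n\cdot(\mu B)$ is in $S(\eps p^{-2})$, and its integral is $-8\pi\Delta h+O(\eps)$. By the cloud equation, $\mathcal Lw$ is the left side of \eqref{star} with $g=w$. Its integral is $-8\pi w|_{y=0}+O(\eps)$. The two leading terms cancel by \eqref{ha}.

\emph{From $({\rm B}_j)$ to $({\rm C}_j)$.} Put $R'=R-\Phi\int R\dy/\int\Phi\dy$, so that $R-R'\in\eps^jS(p^{-1})$. Since $R'$ has integral zero, $r=\int_0^\s R'\,{\rm d}\s'$ satisfies $r/\s\in\eps^jS(p^{-2})$. Define $\chi\in\eps^{j-1}T(p)$ and $\zeta$ by
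$$
4\s U\chi_\s=r,\qquad\chi|_{\s=0}=0,\qquad \zeta=\I(\mu\zeta+\mu\chi).
$$
We have $\I(\mu\chi)\in\eps^jT(1)$. Apply the Gronwall lemma to $\zeta/\log(2+\s/\eps)$. The resulting kernel is bounded by $C(1+\log_+(\eps/\s))\log(2+\s/\eps)\eps p^{-2}$, whose integral is uniformly bounded. This and (a) give $\zeta\in\eps^jT(1)$.

Let $g=\mu(\zeta+\chi)\in\eps^jS(p^{-1})$, so that $\I g=\zeta$. By \eqref{L},
$$
P_ug=Dg-\n\cdot\big(\mu\n\chi-\mu\n(\K g-\I g)-gB-w_1\n\K g\big).
$$
By \eqref{B} and Lemma \ref{pot}(b), all terms are in $\eps^jS(p^{-1})$ except $-\n_y\cdot(\mu\n_y\chi)=-(Gr)_\s$. This term equals $-R'$ modulo $\eps^jS(p^{-1})$. Hence $u+g$ satisfies $({\rm C}_j)$.

\emph{From $({\rm C}_j)$ to $({\rm A}_{j+1})$.} Solve $\Delta_6g_0=R$ with $g_0|_{\s=0}=0$ by \eqref{ode}. Then $g_0\in\eps^jT(1)$, and $f=R+P^c_w(Gg_0)\in\eps^jS(1)$. Solve $P_w^cg_1=-f$ with zero datum, after cutting $f$ off near the initial time. The short time intervals lost in these steps can be taken with total length less than $1$. Lemma \ref{lin} applies with $E=H_m$, $\beta<m\le n/8$ and $\gamma=n/6$. Together with \eqref{ode} it gives $g_1\in\eps^jS(1)$.

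For $g=Gg_0+g_1$ we have $P^c_wg=-R$. The difference $P_ug-P^c_wg$ is the sum of the left side of \eqref{star} and $\n\cdot((\mu+u')\n\K g)$. Both are in $\eps^{j+1}S(p^{-2})$.

\emph{From $({\rm A}_j)$ to $({\rm B}_j)$, for $j\ge2$.} Solve $8\pi\Delta_xc=\int R\dy$, so that $c=O(\eps^{j-1})$, and let $g=cZ\mu$. By Lemma \ref{pot}(c), $\K g=c(Z-1)+\zeta$ with $\zeta\in T(\eps^j)$. Hence
$$
P_ug=Dg-\n\cdot\big(\mu\n c-\mu\n\zeta-gB-w_1\n\K g\big)\in\eps^jS(p^{-2}).
$$
From $\int ZU\dy=0$ and \eqref{B} we get $\int P_ug\dy=-8\pi\Delta_xc+O(\eps^j)$. So $u+g$ satisfies $({\rm B}_j)$.

Only the last step changes $\beta$, by $2$. We reach $({\rm A}_J)$ with $\beta\le2J-n/2\le n/10$.
\end{proof}

\section{A priori estimates for the adjoint problem}\label{linear}

Let $P=P_{\bar u}$ and $s\ge1$. In this section $\int$ without a differential denotes integration with respect to $e^{ns/2}{\rm d}x\,{\rm d}y$, so that $\frac{\rm d}{{\rm d}s}\int f=\int Df$. We denote by $\|\cdot\|_j$ the norm of $H^j$ with the weight $\Phi$, and by $\|\cdot\|_{L^2}$ the unweighted norm. The adjoint of $P$ is
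$$
P^*\psi=-D\psi-\Delta\psi+\tfrac12y\cdot\n_y\psi-\n\K\bar u\cdot\n\psi+\K\n\cdot(\bar u\n\psi).
$$
Test functions $\psi$ vanish for large $s$, and all $\|D^i\psi\|_j$ are bounded.

Put $\kappa=\eps^{\delta_0}$. The absolute constant $\delta_0\in(0,\frac1{100})$ is chosen in Lemma \ref{high}, and $n$ is taken large after that. With $k$ the frequency dual to $x$, define the Fourier multipliers
$$
\Pi=\mathbf 1_{\{|k|<\kappa e^{s/2}\}},\qquad m=\min\big\{1,\ (|k|/\kappa e^{s/2})^{n/5}\big\}.
$$
They commute with $D$ and with $P_\Phi$. We use the norms
$$
\|F\|_+^2=\int_1^\infty\!\!\int e^{6s}\Phi^{-1}|mF|^2\ds,\qquad \|g\|_-^2=\int_1^\infty\!\!\int e^{-2s}\Phi^{-1}|mg|^2\ds .
$$

\begin{proposition}\label{inv}
There is a linear operator $\mathcal R$ such that $g=\mathcal RF$ solves $Pg=\n\cdot F$ for $s>1$ in the sense of distributions, and $\|g\|_-\le\eps^{-N}\|F\|_+$.
\end{proposition}

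We begin with some preliminary observations. If $\varphi$ is radial in $y$, then
$$
\sup_y\|\n\K\varphi(\cdot,y)\|_{L^2_x}\le C\|\varphi\|_{L^2}.
$$
For $\n_x$ this holds because $|k|\mathsf K_0(|k|\rho)$ has constant norm in $L^2_y$. For $\n_y$ it follows from $|\zeta_\rho|\le C\|\Delta_y\zeta\|_{L^2_y}$. By duality,
\begin{equation}\label{K2}
\|\K\n\cdot F\|_{L^2}\le C\int_{\R^2}\|F(\cdot,y)\|_{L^2_x}\dy .
\end{equation}

Next, the coefficients of $\V=P^*-P_\Phi^*$ take values in $\B_{n/10}$, so they are bounded by $\eps^{-N}e^{-ns/6}$ in $L^4_x$. The multiplier $m^{-1}\Pi$ has norm at most $C(\kappa e^{s/2})^{n/4}$ from $L_x^{4/3}$ to $L_x^2$, and from $L_x^2$ to $L_x^4$. With \eqref{K2} this gives, for $j=0,1$,
\begin{equation}\label{tiny}
\|m^{-1}\Pi\V\psi\|_j+\|\V\Pi\psi\|_j\le\eps^{-N}\kappa^{n/4}e^{-ns/24}\|\n\psi\|_j .
\end{equation}
For large $n$, the factor on the right absorbs any loss of the form $\eps^{-N}e^{Ns}$.

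Finally, put $\langle\psi,\psi'\rangle=\int\mu\n\psi\cdot\n\psi'$ and $[\psi]^2=\langle\psi,\psi\rangle$. Define $q,z,z_1,\chi,Q$ by
\begin{gather*}
\mu q=\n\cdot(\mu\n\psi),\qquad z=-\K(\mu q),\qquad z_1=-\K\n\cdot(w_1\n\psi),\\
\chi=q+z,\qquad Q=\int\mu q^2-\int|\n z|^2=-\langle\psi,\chi\rangle .
\end{gather*}
Then $f=-P^*\psi$ is given by
\begin{equation}\label{adj}
D\psi+B\cdot\n\psi+\chi+z_1=f .
\end{equation}
We have $Q\ge-C\eps^{-1}[\psi]^2$. Using $\Delta z=\mu q$ and $D\n_x=\n_xD+\frac12\n_x$, we compute
\begin{gather}
Q'=2\int\chi D(\mu q)-\int q^2D\mu+\int|\n_xz|^2,\label{Q}\\
D(\mu q)=\n\cdot(\mu\n D\psi)+\n\cdot((D\mu)\n\psi)+\n_x\cdot(\mu\n_x\psi).\label{Dq}
\end{gather}
These formulas also apply to $P_\Phi$, with $\mu=\Phi$, $B=0$ and $z_1=0$.

\begin{lemma}[The straight filament]\label{flat}
Every test function satisfies
$$
\int_1^\infty e^{-6s}\|\n\psi\|_0^2\ds\le\eps^{-N}\Big(\int_1^\infty e^{2s}\|P_\Phi^*\psi\|_1^2\ds+\|\n\psi(1)\|_0^2\Big).
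$$
\end{lemma}

\begin{proof}
Here $\mu=\Phi$. Let $\varphi=e^{-2s}\psi$, and form $q,z,\chi,Q$ from $\varphi$. Then $D\varphi+2\varphi+\chi=\tilde f$, where $\tilde f=-e^{-2s}P_\Phi^*\psi$. Multiply by $-D(\Phi q)$ and use \eqref{Q}, \eqref{Dq}. With $I=\int\Phi|\n_x\varphi|^2$ we get
$$
[D\varphi]^2+\tfrac12I+\tfrac12\int|\n_xz|^2+\big(\tfrac12I+[\varphi]^2-\tfrac12Q\big)'\le[\tilde f]\big([D\varphi]+I^{1/2}\big).
$$
Integration in $s$ bounds $\int_1^\infty([D\varphi]^2+I)\ds$ by the right side in the lemma. It remains to note that $[\varphi]'\le[D\varphi]+I^{1/2}$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}[High frequencies]\label{high}
Every test function with $\Pi\psi=0$ satisfies
$$
\int_1^\infty e^{2s}\|\psi\|_2^2\ds\le\eps^{-N}\Big(\int_1^\infty e^{2s}\|P^*\psi\|_1^2\ds+\|\n\psi(1)\|_0^2\Big).
$$
\end{lemma}

\begin{proof}
Write $A\lesssim A'$ for $A\le C\kappa^{-N}A'$, with $N$ independent of $\delta_0$. This absorbs logarithms and the factors $\eps^{-\delta}$ of Section \ref{approx}. Put $\omega=G(1+\s)^{-2}$ and $\hat p=p/(1+p)$. The weights $\mu$, $\Phi$ and $\eps\hat p^{-2}\omega$ are uniformly comparable. Let
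$$
\G^2=[\chi]^2+\int|\n_xz|^2,\qquad \N^2=[\psi]^2+\int\omega\big(|\n\psi|^2+|\n\n_x\psi|^2\big).
$$

\emph{Step 1: bounds at a fixed time.} We claim that
\begin{equation}\label{fixed}
\begin{gathered}
\int\big(\mu\psi^2+z^2+\hat p|\n z|^2\big)\lesssim[\psi]^2,\\
\int\mu\chi^2\lesssim[\chi]^2+[\psi]^2,\qquad [z_1]\lesssim\N .
\end{gathered}
\end{equation}
The bound on $\psi$ follows from $\Pi\psi=0$, and the bound on $z$ from \eqref{K2}. For $\n z$, test $\Delta z=\n\cdot(\mu\n\psi)$ with $\hat pz$ and use $\mu\hat p\le C$.

Let $\chi^0$ be defined like $\chi$, with $\Phi$ in place of $\mu$. Then $\Pi\chi^0=0$, and the proof of \eqref{tiny} gives $\|\Pi(\chi-\chi^0)\|_0\le[\psi]$. Also $\|(1-\Pi)\chi\|_0\lesssim[\chi]$. This proves the bound on $\chi$.

We have $|w_1|+|\n_xw_1|\lesssim\omega^{1/2}$, so $\|\n z_1\|_{L^2}+\|\n\n_xz_1\|_{L^2}\lesssim\N$. The logarithmic inequality $\int\mu\zeta^2\lesssim\int(\zeta^2+|\n_y\zeta|^2)$ now controls $\n_xz_1$. Further,
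$$
\n_y\cdot(\n_yz_1-w_1\n_y\psi)=\n_x\cdot(w_1\n_x\psi-\n_xz_1)
$$
has $L^2$ norm $\lesssim\N$. By radial symmetry, $\sup_y\|\n_yz_1-w_1\n_y\psi\|_{L^2_x}\lesssim\N$. This completes \eqref{fixed}.

\emph{Step 2: the cloud.} We show that
\begin{equation}\label{one}
\int_1^\infty e^{2s}\N^2\ds\lesssim\int_1^\infty e^{2s}\Big([\psi]^2+\int\omega f^2\Big)\ds .
\end{equation}
Put $\hat V=V+2\log(1+\s)$ and $B'=\n_xV+\n\tilde v$. Equation \eqref{adj} reads
$$
D\psi+\omega^{-1}\n\cdot(\omega\n\psi)+\n_y\hat V\cdot\n_y\psi+B'\cdot\n\psi=f-z-z_1 .
$$
Both $\omega$ and $\hat V$ decrease in $\s$, so $-\n_y\cdot(\omega\n_y\hat V)\le\omega U\le\mu$. By \eqref{v}, Lemma \ref{pot} and \eqref{K2}, with constants independent of $\eps$,
$$
|B'|\le Ce^{-s},\qquad \|z_1\|_{L^2}^2\le Ce^{-2s}\int\omega|\n\psi|^2 .
$$
Multiply the equation by $-\omega\psi$. For $\mathcal E=\int\omega\psi^2$ we obtain
$$
-\mathcal E'+\int\omega|\n\psi|^2\le(1+Ce^{-s})\mathcal E+C\int(\mu\psi^2+z^2+\omega f^2).
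$$
The integrating factor $\exp(2s-Ce^{-s})$ and \eqref{fixed} bound the first order term of $\N$.

Now apply $\partial=\partial_{x_i}$ to the equation and multiply by $-\omega\partial\psi$. Integrate the terms $\partial(f-z-z_1)$ by parts. The only new coefficient satisfies $\omega|\n\partial(V+\tilde v)|^2\le C(\mu+\omega)$. All terms are thus controlled by quantities already estimated, and \eqref{one} follows.

\emph{Step 3: the commutator.} We show that
\begin{equation}\label{two}
\int_1^\infty e^{2s}\G^2\ds\lesssim\int_1^\infty e^{2s}\big(\N^2+[f]^2\big)\ds+\eps^{-1}[\psi(1)]^2 .
\end{equation}
Say that a term is \emph{negligible} if its absolute value is $\lesssim\N^{1/2}(\G+\N)^{3/2}$, and write $\simeq$ for equality up to such terms. We have
$$
\int\hat p\mu q^2=-\langle\psi,\hat p\chi\rangle-\int\hat p\mu qz .
$$
So \eqref{fixed} and $\mu\hat p\le C$ give
\begin{equation}\label{pq}
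\int\hat p\mu q^2\lesssim\N(\G+\N).
\end{equation}

Take the product $\langle\cdot,\chi\rangle$ of \eqref{adj}. The term with $z_1$ is negligible. Since $|D\mu|\le C\mu$, identities \eqref{Q} and \eqref{Dq} give
$$
\langle D\psi,\chi\rangle\simeq-\tfrac12Q'-\tfrac12\int q^2D\mu+\tfrac12\int|\n_xz|^2 .
$$
By \eqref{B} and Lemma \ref{pot}(b), $|\n B|+\mu^{-1}|\n\cdot(\mu B)|\lesssim1$. Integrating by parts twice we find $\langle B\cdot\n\psi,\chi\rangle\simeq\int\mu q\,B\cdot\n\chi$. Define
$$
\eta=\tfrac12(Da-\n h\cdot\n a),\qquad b=\Big(-\n h,\ \frac{\eta y}{1+\s}\Big).
$$
Then $|B-b|\lesssim\hat p^{1/2}$, so by \eqref{pq} we may replace $B$ by $b$. Since $\chi=q+z$ and $\mu q=\Delta z$,
$$
\int\mu q\,b\cdot\n\chi=-\tfrac12\int q^2\n\cdot(\mu b)-\int\n b(\n z,\n z)+\tfrac12\int(\n\cdot b)|\n z|^2 .
$$
The field $b$ follows the dilation of the filament. Indeed, $\n_y\cdot(yU)=-2ZU$, so
$$
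D\mu+\n\cdot(\mu b)=-\mu\Delta h+O(\hat p\mu).
$$
Also $\n_yb_y=\eta\,{\rm Id}+O(\hat p)$ and $\n_xb_y=O(\hat p^{1/2})$. By \eqref{fixed} and \eqref{pq} these errors are negligible. The terms $\eta|\n_yz|^2$ cancel, and we are left with
\begin{align*}
\langle f,\chi\rangle\simeq{}&[\chi]^2-\tfrac12Q'+\int\Big((\tfrac12+\eta)|\n_xz|^2+\n^2h(\n_xz,\n_xz)\Big)\\
&+\tfrac12\int\Delta h\,(\mu q^2-|\n z|^2).
\end{align*}
The last integral equals $-\langle\psi,\chi\Delta h\rangle+\int z\n\Delta h\cdot\n_xz$, which is negligible. By \eqref{open}, the integral before it is at least $\frac14\int|\n_xz|^2$. Young's inequality gives
$$
\tfrac18\G^2-\tfrac12Q'\lesssim\N^2+[f]^2 .
$$
Multiply by $e^{2s}$ and integrate. Using $|Q|\le[\psi][\chi]$ for $s>1$, and the lower bound on $Q$ at $s=1$, we obtain \eqref{two}.

\emph{Step 4: a gain from thinness.} We show that at each time
\begin{equation}\label{three}
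[\psi]^2\lesssim\eps^{1/8}(\G^2+\N^2).
\end{equation}
Normalize $\G+\N=1$. First we prove that $z$ does not concentrate in the filament:
\begin{equation}\label{core}
\int\frac\eps pz^2\lesssim\eps^{1/4}.
\end{equation}
Let $\zeta$ be $z$ mollified in $x$ at the scale $\eps^{1/2}$. Then $\|z-\zeta\|_{L^2}\lesssim\eps^{1/2}$. We have $\Delta z+\mu z=\mu\chi$, $|U-\mu|\le C$ and $\mu+|\n_x\mu|\le C/\eps$. Hence
$$
\Delta_y\zeta+U\zeta=r,\qquad\|r\|_{L^2}\lesssim\eps^{-1/2}.
$$
The function $\zeta_1=\zeta+\zeta(x,0)Z$ solves $\zeta_1=\I(U\zeta_1-r)$. We have $|\I r|\le C\rho\|r\|_{L^2_y}$ and $\int U\rho\,{\rm d}\rho=4$. The Gronwall lemma for $\zeta_1/\rho$ gives $|\zeta_1|\le C\rho\|r\|_{L^2_y}$.

On $\{\s\le\eps^{3/4}\}$, therefore, $\zeta_1$ has $L^2$ norm $\lesssim\eps^{1/4}$. Since $Z\ge\frac12$ on most of this set and $\|\zeta\|_{L^2}\lesssim1$, we get $\eps^{3/4}\|\zeta(\cdot,0)\|_{L^2_x}^2\lesssim1$. This proves the part of \eqref{core} over this set. Outside it, $\eps/p\le\eps^{1/4}$.

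Write $\psi=\psi_0(x)+\tilde\psi$, where $\psi_0$ is the mean of $\psi$ over $\{\s<\eps\}$. Then $\|\psi_0\|_{H^1_x}\lesssim1$, and
$$
[\psi]^2=\int\mu z\tilde\psi-\int\mu\chi\tilde\psi-\int\mu q\psi_0 .
$$
The one-dimensional Hardy inequality in $\rho$ gives
$$
\int\omega\hat p^{-j-1}\tilde\psi^2\lesssim\int\omega\hat p^{-j}|\n_y\psi|^2,\qquad j=0,2 .
$$
Thus $\int\mu\hat p^{-1}\tilde\psi^2\lesssim1$ and $\int\mu\hat p\tilde\psi^2\lesssim\eps$, so $\int\mu\tilde\psi^2\lesssim\eps^{1/2}$. By \eqref{core} and \eqref{fixed}, the first two terms in $[\psi]^2$ are $\lesssim\eps^{1/8}$.

For the third term, let $\Theta=\psi_0(1-Z)\vartheta(\s)$. Since $(\Delta_y+U)(1-Z)=U$, we have
$$
\Delta_y\Theta+\mu\Theta=\mu\psi_0+r',\qquad|r'|\le C|\psi_0|\eps\omega/\hat p .
$$
From $q=\chi-z$ and $\mu q=\Delta z$ we obtain
$$
\int\mu q\psi_0=-\int\n_y\chi\cdot\n_y\Theta-\int\n_xz\cdot\n_x\Theta-\int(\chi-z)r' .
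$$
Each of $\mu^{-1}|\n_y\Theta|^2$, $|\n_x\Theta|^2$, $\mu^{-1}r'^2$ and $r'^2$ has integral $\lesssim\eps$. So this term is $\lesssim\eps^{1/2}$, and \eqref{three} follows.

\emph{Conclusion.} Combine \eqref{one}, \eqref{two} and \eqref{three}. Choose $\delta_0$ so small that the resulting factor $C\kappa^{-N}\eps^{1/8}$ tends to $0$. This bounds $\int_1^\infty e^{2s}(\G^2+\N^2)\ds$ as required. Finally, $\|\psi\|_2\le\eps^{-N}(\G+\N)$. This follows from \eqref{fixed} and the identity
\begin{equation}\label{Boch}
\int\mu|\n^2\psi|^2=\int\mu q^2+\int\mu\,\n^2\log\mu\,(\n\psi,\n\psi),
\end{equation}
in which $|\n^2\log\mu|\le C/\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
First we weaken the norm on the right sides of the two lemmas. Let $\psi(1)=0$ and $\Pi\psi=0$. Put $L_0=\Phi^{-1}\n\cdot\Phi\n$. Solve backward in time
$$
-D\psi_1-L_0\psi_1=(1-\Pi)P^*\psi,\qquad\psi_1=0\ \text{ for large }s .
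$$
Then $\Pi\psi_1=0$. Multiplying by $\Phi\psi_1$ and by $\Phi L_0\psi_1$, and using \eqref{Boch} for $\Phi$, we get
$$
\|\n\psi_1(1)\|_0^2+\int_1^\infty e^{2s}\|\psi_1\|_2^2\ds\le\eps^{-N}\int_1^\infty e^{2s}\|(1-\Pi)P^*\psi\|_0^2\ds .
$$
Moreover, $\|(P^*+D+L_0)\psi_1\|_1\le\eps^{-N}\|\psi_1\|_2$. Apply Lemma \ref{high} to $\psi-\psi_1$. The term $\Pi P^*(\psi-\psi_1)=\Pi\V(\psi-\psi_1)$ is absorbed by \eqref{tiny}. We obtain
$$
\int_1^\infty e^{-6s}\|\n\psi\|_0^2\ds\le\eps^{-N}\int_1^\infty e^{2s}\|(1-\Pi)P^*\psi\|_0^2\ds .
$$
In the same way, Lemma \ref{flat} gives this estimate with $P_\Phi^*\psi$ on the right, for all $\psi$ with $\psi(1)=0$.

Now let $\psi$ be smooth with compact support in $\{s>1\}$. Since $n/5<n/2$, the function $m^{-1}\psi$ is a test function. We have
\begin{align*}
P_\Phi^*(m^{-1}\Pi\psi)&=m^{-1}\Pi P^*\psi-m^{-1}\Pi\V\psi,\\
(1-\Pi)P^*(1-\Pi)\psi&=(1-\Pi)P^*\psi-(1-\Pi)\V\Pi\psi .
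\end{align*}
Add the two estimates and absorb the terms with $\V$ by \eqref{tiny}. This yields
$$
\int_1^\infty e^{-6s}\|m^{-1}\n\psi\|_0^2\ds\le\eps^{-N}\int_1^\infty e^{2s}\|m^{-1}P^*\psi\|_0^2\ds .
$$
So the functional $P^*\psi\mapsto-\int_1^\infty\!\int F\cdot\n\psi\ds$ has norm at most $\eps^{-N}\|F\|_+$. Its Riesz representative of least norm defines $g=\mathcal RF$.
\end{proof}

\section{Global solutions with infinite mass}\label{exact}

We return to the Lebesgue measure and put
$$
\Omega=(e^{s/2}\jx)^{-2n/7},\qquad W=\Omega e^{-\s/10},\qquad\|g\|_W=\sup_{s\ge2}\frac{|g|+|\n g|}{W}.
$$
Since $2n/7<n$, we have $|\n\K g|\le C\Omega\|g\|_W$.

Recall that $\dot H^{n/5}(\R^n)\subset L^{10/3}(\R^n)$. A unit ball centred at $x$ has $c\jx^{n-1}$ disjoint rotated copies. So a radial function in $L^{10/3}$ has $L^2$ norm $O(\jx^{-3(n-1)/10})$ on that ball. In particular, elements of $\B_{n/10}$ and their derivatives are $O(\Omega)$.

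\begin{lemma}\label{smooth}
If $Pg=f=\n\cdot F$ for $s>1$, then
$$
\|g\|_W\le\eps^{-N}\Big(\eps^{-n/4}(\|g\|_-+\|F\|_+)+\sup|f|/W\Big).
$$
\end{lemma}

\begin{proof}
Put $|g|_\alpha(s)=\sup_X\Omega^{-1}e^{\alpha\s}\|g(s)\|_{L^2(B_1(X))}$. Split $g=\Pi g+(1-\Pi)g$. The norm $\|g\|_-$ controls the first part in $L^{10/3}_x$ and the second in $L^2_x$. In both cases there is a factor $e^{s-3ns/20}\le e^{-ns/7}$ and the weight $e^{\s/8}$. By radial symmetry, $|g|_{0.12}$ has $L^2$ norm at most $\eps^{-N}\|g\|_-$ on each unit time interval. The same holds for $F$. Moreover, $|\n\K g|_0\le C|g|_{0.11}$.

Local estimates are now taken on parabolic cylinders of the original variables, which removes the drift $X/2$. The local energy inequality gives
$$
|g|_{0.11}(s)+|\n\K g|_0(s)\le\eps^{-N}(\|g\|_-+\|F\|_+),\qquad s\ge\tfrac32 .
$$
We have $\eps^{1/2}|\n\K\bar u|+\eps|\bar u|+\eps^{3/2}|\n\bar u|\le C$. So, after rescaling by $\eps^{1/2}$, the pair $(g,\K g)$ solves a linear parabolic-elliptic system with bounded coefficients. Alternate interior parabolic and elliptic estimates in $L^\infty_tL^q_X$, raising $q$ from $2$ to $\infty$. This bounds $|\n\K g|/\Omega$ as claimed, the rescaling costing $\eps^{-d/4}$.

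Finally, regard the equation as a scalar one with the source $f-\n\bar u\cdot\n\K g$, where $|\n\bar u|\le\eps^{-N}e^{-\s/5}$. Apply the interior gradient estimate on cylinders of radius $\eps^{1/2}/\langle y\rangle$, on which $W$ is comparable to a constant. The powers of $\langle y\rangle$ are absorbed because $0.11>\frac1{10}$.
\end{proof}

\begin{proposition}\label{inf}
For small $\eps$, equation \eqref{F} has a smooth solution on $s\ge s_*$ such that
$$
u(s_*)\ge\tfrac12w(s_*),\qquad|u-\Phi|+|\n(u-\Phi)|\le\eps^{-N}W .
$$
\end{proposition}

\begin{proof}
To secure positivity we include the small term
$$
\Xi=\eps^{0.29n}e^{-ns}\jx^{-n/2}e^{-\s/6}
$$
and look for $u=\bar u+\Xi+g$. Put $R=\F(\bar u)+P\Xi$ and $F_0=\n_x\Delta_x^{-1}R$. It suffices to solve
\begin{equation}\label{fix}
g=-\mathcal R\Big(\mathbf 1_{\{s\ge s_*\}}\big(F_0+(\Xi+g)\n\K(\Xi+g)\big)\Big).
\end{equation}
Use the norm $\xn g\xn=\|g\|_-+\eps^{n/4}\|g\|_W$. By Proposition \ref{inv} and Lemma \ref{smooth},
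$$
\xn\mathcal RF\xn\le\eps^{-N}\big(\|F\|_++\eps^{n/4}\sup|\n\cdot F|/W\big).
$$

We have $\|mF_0\|_{L^2_x}\le(\kappa e^{s/2})^{-n/5}\|R\|_{\dot H^{n/5-1}}$ and $\frac14-\frac1{10}<\frac16$. Hence Proposition \ref{app} gives
$$
\|F_0\|_++\sup|R|/W+\xn\Xi\xn\le\eps^{0.29n-N}\kappa^{-n/5}\le\eps^{0.285n}.
$$

For the quadratic term, $|\n\cdot(g\n\K g')|\le CW\|g\|_W\|g'\|_W$. Also
$$
\|g\n\K g'\|_+\le C\|g\|_-\|g'\|_W .
$$
To see this, estimate $(1-\Pi)g\,\n\K g'$ in $L^2_x\cdot L^\infty_x$ and $\Pi g\,\n\K g'$ in $L^4_x\cdot L^4_x$. Here $\|\Pi g\|_{L^4_x}\le Ce^{ns/8}\|mg\|_{L^2_x}$, while $\Omega$ has norm $Ce^{-ns/7}$ in $L^4_x\cap L^\infty_x$.

So the bilinear part of \eqref{fix} has norm at most $\eps^{-n/4-N}$. For large $n$, the right side of \eqref{fix} is a contraction of the ball $\xn g\xn\le\eps^{0.28n}$. The fixed point satisfies $\|g\|_W\le\eps^{0.03n}$, and it is smooth in $X$ by parabolic regularity.

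It remains to prove the lower bound. For $2\le s<s_*$ we have $Pg=0$. Let $\alpha(s)$ solve $\alpha'=\frac12\alpha(1-4\alpha)$ with $\alpha(2)=\frac1{10}$. Then $0.245<\alpha(s_*)<\frac14$, and
\begin{equation}\label{bar}
\big(D-\Delta-\tfrac12y\cdot\n_y\big)\Omega e^{-\alpha\s}=\big((\alpha-4\alpha^2-\alpha')\s+O(1)\big)\Omega e^{-\alpha\s}.
\end{equation}
For $\rho\ge1$ the functions $\bar u$, $\n\K\bar u$ and $e^{\alpha(s_*)\s}\n\bar u$ are bounded uniformly in $\eps$. The maximum principle on $\{\rho\ge R_0\}$, with $R_0$ large, gives at $s=s_*$
$$
|g|\le C\eps^{0.03n}\jx^{-2n/7}e^{-0.245\s}.
$$
At that time we also have, for every $\delta>0$,
\begin{align*}
|u'|&\le C\eps^{1-\delta}p^{-1}\jx^{-2n/7}e^{-(1/4-\delta)\s},\\
\mu+w&\ge c\big(\eps p^{-2}+\jx^{-n-1}\big)e^{-(1/4+\delta)\s}\ge c\,\eps^{4/5}p^{-8/5}\jx^{-(n+1)/5}e^{-(1/4+\delta)\s}.
\end{align*}
The second line uses Proposition \ref{cl}(ii).

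Where $\s\le4n\log(\jx/\eps)$, these bounds give $|u'|+|g|\le\frac12(\mu+w)$, if $\delta$ and then $\eps$ are small. Elsewhere $e^{-0.245\s}\le(\eps/\jx)^{0.31n}e^{-\s/6}$, so $|u'|+|g|\le\Xi$. In both cases $u\ge\frac12(\mu+w)$.
\end{proof}

\section{Truncation and decay estimates}\label{trunc}

Now $\eps$ is fixed, and constants may depend on it. We switch the filament off slowly, through the family $\Phi_A$ with $0\le A\le8/\eps$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Proposition \ref{inf}. Equation \eqref{F} is autonomous, so we may shift $s_*$ to $0$. Put $\|f\|=\sup e^{\s/11}|f|$. By the Duhamel formula, \eqref{F} is locally well posed in this norm, and stable under small changes of the datum and of the right side. For large integers $j$ define
$$
A_j(x,s)=\frac8\eps\,\vartheta\Big(\frac1j\log(e^s\jx^2)\Big),\qquad\Psi_j=\Phi_{A_j(x,s)}(y).
$$
Since $DA_j$, $\n A_j$ and $\n^2A_j$ are $O(1/j)$, estimate \eqref{slow} gives
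$$
|\F(\Psi_j)|\le Cj^{-1/2}e^{-\s/5},\qquad|\n_x\K\Psi_j|\le Cj^{-1/2}.
$$
Let $u_j$ be the solution with the nonnegative datum in $C_c^\infty(\R^d)$
$$
u_j(0)=\vartheta(|X|/j)\,u(0)+\big(1-\vartheta(|X|/j)\big)\vartheta(\rho/j)\,\Psi_j(0).
$$
We show that $u_j$ is global for large $j$.

\emph{Bounded time intervals.} Put $\hat u_j=u-\Phi+\Psi_j$. We have $\Psi_j=\Phi$ where $e^s\jx^2\le e^j$, while $u-\Phi$ decays in $x$. So $\|u_j(0)-\hat u_j(0)\|\to0$, and $\|\F(\hat u_j)\|\to0$ on bounded time intervals. Hence $\|u_j-\hat u_j\|\to0$ on such intervals. Since $\|u(s)-\Phi\|\to0$ as $s\to\infty$, there are times $S_j$ such that $g_j=u_j-\Psi_j$ satisfies $\delta_j=\|g_j(S_j)\|\to0$.

\emph{Later times.} Put $\eta_j=(\delta_j+j^{-1/2})^{1/2}$. Suppose that, along a subsequence, $\|g_j(s)\|$ reaches $\eta_j$ at a first time $s_j>S_j$. By the Gronwall lemma, $s_j-S_j\to\infty$. We have
$$
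Dg_j-\Delta g_j-\tfrac12\n_y\cdot(yg_j)+\n\cdot(g_j\n\K u_j)=-\F(\Psi_j)-\n\cdot(\Psi_j\n\K g_j).
$$
The maximum principle, as in \eqref{bar}, gives
$$
|g_j|\le C\eta_je^{-\s/5}+\delta_je^{-\s/11}\qquad\text{on }[S_j,s_j].
$$
So there are points $(x_j,y_j)$, with $y_j$ bounded, at which $|g_j(s_j)|\ge c\eta_j$. By interior estimates, a subsequence of
$$
\eta_j^{-1}g_j(x+e^{-s/2}x_j,\,y,\,s+s_j)
$$
converges locally uniformly to a function $g\not\equiv0$ on $s\le0$. These translations commute with $D$, and the translated $A_j$ converge to a constant $A$. Hence $P_{\Phi_A}g=0$ and $|g|\le Ce^{-\s/5}$.

We now examine the mass in the planes $x={\rm const}$. It satisfies
$$
D\int u_j\dy=\Delta_x\int u_j\dy-\n_x\cdot\int u_j\n_x\K u_j\dy=\Delta_xO(\eta_j)+\n_x\cdot O(\eta_j),
$$
where $O(\cdot)$ now refers to the supremum norm. Integrate from $S_j$ to $s$ along the characteristics of $D$. The two terms acquire the integrable factors $e^{s'-s}$ and $e^{(s'-s)/2}$. Along a characteristic ending at $x$, the function $A_j$ changes by at most $Cj^{-1}\log(1+|x|^{-2})$. Therefore
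$$
\int g_j\dy=\Delta_xO(\eta_j)+\n_x\cdot O(\eta_j)+O\big(\delta_j+j^{-1}\log(1+|x|^{-2})\big).
$$
In the limit, $\int g\dy=\Delta_xg_2+\n_x\cdot g_1$ with $g_1,g_2$ bounded on $s\le0$. By Lemma \ref{liou} in the Appendix, $g=0$. This is a contradiction.

\emph{Conclusion.} For large $j$ the solution $u_j$ is global and $\|u_j(s)\|$ is bounded. So it solves a linear equation with the bounded drift $\n\K u_j$. The $L^1$--$L^\infty$ estimate on unit time intervals and conservation of mass give
$$
\|u_j(s+1)\|_\infty\le C\|u_j(s)\|_{L^1}=Ce^{-ns/2}\|u_j(0)\|_{L^1}.
$$
In the original variables this is the bound $C(1+t)^{-d/2}$. Finally, $u_j(0)\ge\frac12MR^{-2}$ on $B_R$ by Proposition \ref{cl}(ii). The number $M$ is arbitrary, and scaling turns $R$ into any prescribed radius. So the rescaled datum lies above $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
Given $f$, take $u_0\ge f$ from Theorem \ref{main}. Its solution is global, so $\ell(f)\le\ell(u_0)\le C$.
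\end{proof}

\begin{proof}[Proof of Corollary \ref{norm}]
Take $u_0\ge M\mathbf 1_{B_1}$ from Theorem \ref{main}, and let $u_0^*$ be its average over rotations. Then $\ell(u_0^*)\le\ell(u_0)$. By \eqref{radial}, the datum $CM^{-1}u_0^*$ leads to blowup, for some $C$ depending only on $d$. Hence $\ell(u_0)\ge cM/C$.
\end{proof}

\appendix

\section{Complements on selfsimilar solutions}

\subsection{Planar stability}
The spectral gap for the planar profiles is due to Campos and Dolbeault \cite{CD}. We need only the following radial version, and include a short proof. Put $\|g\|=\sup e^{\s/5}|g|$. Radial solutions of $P_{\Phi_A}g=0$ which do not depend on $x$ satisfy
\begin{equation}\label{gap}
\|g(s)\|\le C\Big(e^{-s}\|g(0)\|+\Big|\int g(0)\dy\Big|\Big).
\end{equation}

Indeed, let $\varphi=e^{v_A-\s/4}$. The function $\mathsf m=\int_0^\rho g\rho'\,{\rm d}\rho'$ solves
$$
\mathsf m_s=\rho\varphi\Big(\frac{\mathsf m_\rho}{\rho\varphi}\Big)_\rho+\Phi_A\mathsf m .
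$$
The operator on the right is symmetric in $L^2({\rm d}\rho/(\rho\varphi))$. It has the positive eigenfunction $\rho^2\varphi$, with eigenvalue $-1$. If $g$ has zero mass, then $\mathsf m$ belongs to this space, and so decays like $e^{-s}$. Interior estimates and the barrier $e^{-s-\s/5}$ for large $\rho$ give \eqref{gap} in this case. In particular, the nonzero steady state $\partial_A\Phi_A$ has nonzero mass. Subtracting a multiple of it proves \eqref{gap} in general.

\subsection{A Liouville property}

\begin{lemma}\label{liou}
Let $A\ge0$. Let $g$ be radial in $y$ and solve $P_{\Phi_A}g=0$ on $\R^d\times(-\infty,0)$, with $\|g(s)\|$ bounded. If $\int g\dy=\Delta_xg_2+\n_x\cdot g_1$ with bounded $g_1,g_2$, then $g=0$.
\end{lemma}

\begin{proof}
Convolve $g$ in $x$ with $e^{ns/2}\varphi(e^{s/2}x)$, where $\hat\varphi\in C_c^\infty(\R^n)$. This is a fixed convolution in the original variables, so the result $\tilde g$ solves the same equation. It suffices to show that $\tilde g=0$.

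By the Bernstein inequality, $\|\n_x^i\tilde g\|\le Ce^{is/2}\|\tilde g\|$. By hypothesis, $|\int\tilde g\dy|\le Ce^{s/2}$. In view of \eqref{slow}, along each characteristic of $D$ the function $\tilde g$ solves the planar equation with an error of norm at most $Ce^{s/4}\|\tilde g\|$. So \eqref{gap} gives, for $s'<s$,
$$
\|\tilde g(s)\|\le C\big(e^{s'-s}+e^{s'/2}\big)+C\int_{s'}^se^{\tau/4}\|\tilde g(\tau)\|\,{\rm d}\tau .
$$
Let $s'\to-\infty$ and apply the Gronwall lemma.
\end{proof}

\end{document}
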